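\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\co}[1]{\langle #1\rangle_{\mathbf n}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Universal Asymptotics of Eulerian Maps via the Birthday Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the asymptotic formula of Barhoumi, Gharakhloo, and Hayford for the number of connected, labeled Eulerian maps of genus $g$ with prescribed degrees, including its Painlev\'e I constant and its error term. The proof needs neither Riemann--Hilbert analysis nor analytic combinatorics in several variables. All generating functions are formal, and the asymptotics come from an elementary estimate for the birthday problem, which also explains the appearance of the Zagreb index. The result is uniform over degree sequences with bounded degrees.
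\end{abstract}

\maketitle

\section{Introduction and Main Results}

A \emph{map} of genus $g$ is a connected multigraph embedded in the closed oriented surface of genus $g$ so that every face is a disc. It is \emph{Eulerian} when no vertex has odd degree. Given $\mb n=(n_2,n_4,\dots,n_{2p})$, take $n_{2k}$ vertices of degree $2k$ for each $k$, with the half-edges labeled and cyclically ordered around each vertex. We write $\mc N_g(\mb n)$ for the number of pairings of these half-edges that produce a map of genus $g$. This is the number of \emph{labeled} maps with degree sequence $\mb n$. Throughout, $c_k:=k\binom{2k}{k}$.

The numbers $\mc N_0(\mb n)$ were found by Tutte \cite{Tutte}. In higher genus, Bessis, Itzykson, and Zuber \cite{BIZ} developed the method of orthogonal polynomials, and Bender and Canfield \cite{BC} counted maps asymptotically by edges. The asymptotics of $\mc N_g(\mb n)$ for mixed degrees were obtained recently by Barhoumi, Gharakhloo, and Hayford \cite[Theorem 1]{BGH}. Their proof, the only one we know of, uses the Riemann--Hilbert analysis of orthogonal polynomials to second order, followed by a $p$-dimensional saddle point analysis near a discriminant hypersurface. The purpose of this note is to prove their theorem by elementary means.

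\begin{theorem}\label{thm:main}
Fix $g\ge0$, $p\ge2$, and nonnegative numbers $\alpha_2,\alpha_4,\dots,\alpha_{2p}$ with sum $1$ and $\alpha_2<1$. Put
\[
\fe:=\sum_{k=1}^pk\alpha_{2k},\qquad \fz:=\sum_{k=1}^pk^2\alpha_{2k},\qquad
\Omega:=\fe\log\fe-(\fe-1)\log(\fe-1)+\sum_{k=1}^p\alpha_{2k}\log c_k .
\]
Let
\[
\mc K_0:=-\left(\frac{2}{\fe(\fe-1)^5}\right)^{1/2},\qquad
\mc K_1:=\frac1{24}\left(\frac{\fz-\fe}{\fe(\fe-1)}\right)^{1/2},
\]
\begin{equation}\label{eq:K}
\mc K_g:=-\frac1{2\mc K_0}\sum_{h=1}^{g-1}\mc K_h\mc K_{g-h}-(5g-4)(5g-6)\frac{\mc K_1}{\mc K_0}\mc K_{g-1}\qquad(g\ge2).
\end{equation}
As $V\to\infty$,
\begin{equation}\label{eq:main}
\mc N_g\big(\lfloor\alpha_2V\rfloor,\dots,\lfloor\alpha_{2p}V\rfloor\big)
=\Lambda_V\cdot\frac{\mc K_g}{\Gamma(\frac{5g-1}{2})}\,V^{\frac12(5g-7)}\,V!\,\ee^{V\Omega}\,\big[1+\Oo(V^{-1/2})\big].
\end{equation}
Here $\Lambda_V=1$ when all $\alpha_{2k}V$ are integers, and in general
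\[
\Lambda_V:=\prod_{k=1}^p\left(\frac{(\fe-1)^{k-1}}{c_k\,\fe^k\,V}\right)^{\eta_k},\qquad \eta_k:=\alpha_{2k}V-\lfloor\alpha_{2k}V\rfloor .
\]
\end{theorem}

\begin{remark}
In \cite{BGH} all $\alpha_{2k}$ are assumed positive, and the factor $\Lambda_V$ is absent. The proof there treats the $\alpha_{2k}V$ as integers, so that the maps have exactly $V$ vertices, and in that case the two formulas are identical. Otherwise the factor is necessary. For example, if $\alpha_2=\alpha_4=\frac12$, then $V=2j$ and $V=2j+1$ give the same degree sequence, while $V!$ changes by a factor $2j+1$.
\end{remark}

Theorem \ref{thm:main} follows by Stirling's formula from a statement that involves no rounding. Set
\[
|\mb n|:=\sum_k n_{2k},\qquad E:=\sum_k kn_{2k},\qquad M:=\sum_k(k-1)n_{2k},\qquad S:=\sum_k k(k-1)n_{2k}.
\]
A map counted by $\mc N_g(\mb n)$ has $E$ edges and $M+2-2g$ faces. Note that $2M\le S\le pM$. We abbreviate $\mb n!:=\prod_k n_{2k}!$ and $c^{\mb n}:=\prod_kc_k^{n_{2k}}$, and similarly for other monomials. For a second sequence $\mb m$ we write $E(\mb m):=\sum_k km_{2k}$. Define $a_0:=-1$ and
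\begin{equation}\label{eq:a}
a_g:=\frac12\sum_{h=1}^{g-1}a_ha_{g-h}+\frac{(5g-4)(5g-6)}{6}\,a_{g-1}\qquad(g\ge1).
\end{equation}
Thus $a_1=\frac16$, $a_2=\frac{49}{72}$, and $a_g>0$ for all $g\ge1$.

\begin{theorem}\label{thm:uniform}
Fix $g\ge0$ and $p\ge2$. As $M\to\infty$,
\[
\mc N_g(\mb n)=\frac{2\sqrt\pi\,a_g}{\Gamma(\frac{5g-1}{2})}\left(\frac{M^4S}{32}\right)^{g/2}c^{\mb n}\,\frac{(E-1)!}{(M+2)!}\,\big[1+\Oo(M^{-1/2})\big],
\]
where the implied constant depends only on $g$ and $p$.
\end{theorem}

\begin{remark}
Suppose that vertices are drawn at random, a vertex of degree $2k$ having weight $k-1$. We will express the relevant Taylor coefficients exactly in terms of the probability that no vertex is drawn twice. To leading order, this probability depends only on the sum of the weights and the sum of their squares. This is why $\mc K_g$ depends on the degrees only through $\fe$ and the normalized Zagreb index $\fz$.
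\end{remark}

\subsection{Related enumeration results}
For regular maps of even degree, Ercolani \cite{Erc} determined the rational structure of the recurrence coefficients and its link with Painlev\'e I, and the asymptotic count is given by Ercolani and Waters \cite{EW}. Garcia-Failde, Xu, Yang, and Zagier \cite{GXYZ} treat regular maps with formal series, as we do here, and extract coefficients as finite sums. When the degrees are restricted to a set but their multiplicities are left free, asymptotic formulas are due to Gao \cite{Gao} and Chapuy \cite{Cha}.

Several of our ingredients are borrowed. The string equation and its description by walks go back to \cite{BIZ}. The power counting in Proposition \ref{prop:structure} is that of \cite[Section 5.1]{BGH} and, for regular maps, \cite{EW}. We redo it in variables like those of Chapuy and Fang \cite{CF}. For the tree function, the connection between Lagrange inversion and birthday sums is classical (see Knuth and Pittel \cite{KP}), and the limit laws of the birthday problem with unequal probabilities were determined by Camarri and Pitman \cite{CP}.

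The simplification comes from two places. Lemma \ref{lem:variance} computes, as the variance of a random bridge, the coefficient that \cite{BGH} obtains from the Riemann--Hilbert problem. Section \ref{sec:birthday} replaces the multivariate contour integral, with its critical surface, minimality argument, and Hessian determinant, by a single sum of nonnegative terms. No result of \cite{BGH} is used.

\subsection{The formal matrix model}\label{sec:inputs}
Let $s_1,\dots,s_p$ be formal variables, and define the \emph{free energy}
\begin{equation}\label{eq:F}
F(x):=\sum_{g\ge0}\sum_{\mb n\ne\mb 0}\eps^{2g-2}x^{M+2-2g}\,\frac{\mc N_g(\mb n)}{c^{\mb n}}\,\frac{s^{\mb n}}{\mb n!}.
\end{equation}
For $\eps>0$ and a polynomial $f$, let
\[
\mc I(f):=\int_{\mathbb R}f(z)\,\ee^{-U(z)/\eps}\,\dd z,\qquad U(z):=\frac{z^2}{2}-\sum_{k=1}^p\frac{s_k}{c_k}z^{2k},
\]
where the integrand is expanded in powers of $s$ and integrated term by term. Put $D_N:=\det[\mc I(z^{i+j})]_{i,j=0}^{N-1}\in\mathbb R[[s]]$, with $D_0:=1$.

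We quote two classical identities of formal power series. The first is the Wick expansion (\cite{BIZ}, \cite[Chapter 3]{LZ}): for every integer $N\ge0$,
\begin{equation}\label{eq:wick}
D_N=D_N\big|_{s=0}\cdot\exp F(N\eps).
\end{equation}
To see that the normalizations match, recall that $D_N/D_N|_{s=0}$ is the expectation of $\exp\big(\eps^{-1}\sum_ks_k\operatorname{Tr}H^{2k}/c_k\big)$ for an $N\times N$ Hermitian matrix $H$ with density proportional to $\ee^{-\operatorname{Tr}H^2/(2\eps)}$. Wick's rule then gives a map the weight $\eps^{E-|\mb n|}N^{M+2-2g}=\eps^{2g-2}(N\eps)^{M+2-2g}$.

The second is Lagrange's expansion (\cite[\S7.32]{WW}, \cite{Ges}), differentiated once in $x$. If $\phi(x)=\sum_ks_kx^k$ and $\sigma$ is the power series in $s$ solving $\sigma=x+\phi(\sigma)$, then for every integer $\kappa\ge0$,
\begin{equation}\label{eq:lagrange}
\sigma^{\kappa-1}\,\partial_x\sigma=\sum_{v\ge0}\frac1{v!}\,\partial_x^v\big(x^{\kappa-1}\phi(x)^v\big).
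\end{equation}

\subsection{Outline}
Section \ref{sec:string} derives the string equation, and Section \ref{sec:structure} finds the leading term of its solution in each genus. Section \ref{sec:birthday} estimates the Taylor coefficients of such terms. Both theorems are proved in Section \ref{sec:proof}.

\section{The String Equation as a Formal Identity}\label{sec:string}

Define
\[
R(x):=x\exp\big(F(x+\eps)-2F(x)+F(x-\eps)\big)\in\mathbb Q[x,\eps^2][[s]],
\qquad \ell_g:=[\eps^{2g}]\log\frac{R(x)}{x}.
\]
For $G\in\mathbb Q[x^{\pm1}][[s]]$, write
\[
\co{G}:=\mb n!\,[s^{\mb n}]\,G\big|_{x=1}.
\]
Applying the binomial theorem to \eqref{eq:F} gives, for $M>2g$,
\begin{equation}\label{eq:triangular}
c^{\mb n}\co{\ell_g}=2\sum_{h=0}^g\binom{M+2-2h}{2g+2-2h}\mc N_h(\mb n).
\end{equation}
Our task is therefore to estimate $\co{\ell_g}$.

Consider the $\binom{2k-1}{k}$ walks from $0$ to $-1$ with $2k-1$ steps $\pm1$. Let $\mathbb E_k$ denote the average over these walks, and let $b_1,\dots,b_k$ be the heights from which the $k$ down steps start.

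\begin{proposition}[cf.\ \cite{BIZ}]
The series $R$ satisfies the string equation
\begin{equation}\label{eq:string}
R(x)=x+\sum_{k=1}^ps_k\,\mathbb E_k\prod_{i=1}^kR(x+b_i\eps).
\end{equation}
\end{proposition}

\begin{proof}
Fix $\eps>0$. Each $D_N$ is invertible in $\mathbb R[[s]]$, so $\mc I$ has monic orthogonal polynomials $P_N$, with $\mc I(P_N^2)=D_{N+1}/D_N$. Since $U$ is even,
\[
zP_N=P_{N+1}+R_NP_{N-1},\qquad R_N=D_{N+1}D_{N-1}/D_N^2 .
\]
At $s=0$ these are Hermite polynomials and $R_N=N\eps$. Hence $R_N=R(N\eps)$ by \eqref{eq:wick}. Integration by parts gives
\[
\mc I(U'P_NP_{N-1})=\eps\,\mc I\big((P_NP_{N-1})'\big)=N\eps\,\mc I(P_{N-1}^2),
\]
so the coefficient of $P_{N-1}$ in $U'P_N$ is $N\eps$. For $N\ge p$, iterating the recurrence shows that the coefficient of $P_{N-1}$ in $z^{2k-1}P_N$ is the sum of $\prod_iR_{N+b_i}$ over our walks. As $U'=z-\sum_ks_kz^{2k-1}/\binom{2k-1}{k}$, this proves \eqref{eq:string} at $x=N\eps$ for all $N\ge p$ and $\eps>0$. The coefficient of $s^{\mb n}$ on each side is a polynomial in $x$ and $\eps$, so \eqref{eq:string} holds identically.
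\end{proof}

Only one statistic of the walks will matter.

\begin{lemma}\label{lem:variance}
$\mathbb E_k\sum_{i=1}^kb_i^2=k(k-1)/3$.
\end{lemma}

\begin{proof}
For $k=1$ we have $b_1=0$. Let $k\ge2$ and $l=2k-2$. Deleting a marked down step is a bijection from walks with a marked down step to walks of length $l$ from $0$ to $0$ with a marked time $t\in\{0,\dots,l\}$. The starting height of the marked step becomes the height at time $t$. The steps of a uniform walk from $0$ to $0$ are exchangeable and sum to zero, so any two have covariance $-1/(l-1)$. The mean square height at time $t$ is thus $t(l-t)/(l-1)$. Its average over $t$ is $l/6=(k-1)/3$, and we multiply by $k$.
\end{proof}

\section{Polynomial Structure of the Recurrence Coefficients}\label{sec:structure}

From now on we work in $\mathbb Q[x^{\pm1}][[s]]$, and a prime denotes $\partial_x$. Write
\[
R=\sigma\sum_{g\ge0}\eps^{2g}u_g,\qquad u_0=1 .
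\]
Setting $\eps=0$ in \eqref{eq:string} gives $\sigma=x+\sum_ks_k\sigma^k$. Introduce
\[
y_k:=s_k\sigma^k,\qquad L:=\sum_k(k-1)y_k,\qquad B:=\sum_kk(k-1)y_k,\qquad \theta:=\frac1{x-L}.
\]
Then $\sigma-\sum_kky_k=1/\theta$, and differentiating the equation for $\sigma$ yields, in turn,
\[
\sigma'=\theta\sigma,\qquad y_k'=k\theta y_k,\qquad \theta'=B\theta^3-\theta^2 .
\]
The operator $\nabla G:=(\sigma G)'/\sigma=G'+\theta G$ therefore acts on monomials by
\begin{equation}\label{eq:nabla}
\nabla(y^{\mb m}\theta^d)=d\,B\,y^{\mb m}\theta^{d+2}+\big(E(\mb m)+1-d\big)\,y^{\mb m}\theta^{d+1}.
\end{equation}
In particular, $\nabla1=\theta$ and $\nabla^21=B\theta^3$.

Let $\mc P_d$ be the space of series of the form $\sum_{i=1}^dQ_i\theta^i$ with $Q_i\in\mathbb Q[y_2,\dots,y_p]$. We have $\mc P_d\mc P_e\subseteq\mc P_{d+e}$ and, since $B$ does not involve $y_1$, also $\nabla\mc P_d\subseteq\mc P_{d+2}$.

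\begin{proposition}\label{prop:structure}
For every $g\ge1$,
\[
\ell_g\equiv u_g\equiv a_gB^{3g-1}\theta^{5g-1}\pmod{\mc P_{5g-2}} .
\]
\end{proposition}

\begin{proof}
We treat $u_g$ by induction on $g$. Taylor's formula reads
\[
R(x+b\eps)=\sigma\sum_{h,j\ge0}\eps^{2h+j}\,\frac{b^j}{j!}\,\nabla^ju_h ,
\]
so the coefficient of $\eps^{2g}$ in \eqref{eq:string} is
\[
\sigma u_g=\sum_{k=1}^py_k\sum_{\sum_i(2h_i+j_i)=2g}\mathbb E_k\prod_{i=1}^k\frac{b_i^{j_i}}{j_i!}\,\nabla^{j_i}u_{h_i}.
\]
For a term on the right, let $r\ge1$ be the number of indices $i$ with $(h_i,j_i)\ne(0,0)$, and let $J=\sum_ij_i$, which is even. The terms with $(r,J)=(1,0)$ add up to $\sum_kky_ku_g$. Moving them to the left turns that side into $u_g/\theta$. Nothing else comes from $k=1$, because there $b_1=0$.

In the remaining terms all $h_i<g$. The induction hypothesis and $\nabla u_0=\theta$ show that $\nabla^ju_h\in\mc P_{5h+2j-1}$ whenever $h<g$ and $(h,j)\ne(0,0)$. Since $\sum_ih_i=g-J/2$, a term of type $(r,J)$ lies in $\mc P_{5g-r-J/2}$. Modulo $\mc P_{5g-3}$, only the types $(2,0)$ and $(1,2)$ survive. There are $\binom k2$ choices of two indices in the first case, and Lemma \ref{lem:variance} evaluates the second. Hence
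\begin{equation}\label{eq:painleve}
\frac{u_g}{\theta}\equiv\frac B2\sum_{h=1}^{g-1}u_hu_{g-h}+\frac B6\,\nabla^2u_{g-1}\pmod{\mc P_{5g-3}} .
\end{equation}
To the same modulus, the induction hypothesis and \eqref{eq:nabla} give
\[
u_hu_{g-h}\equiv a_ha_{g-h}B^{3g-2}\theta^{5g-2},\qquad
\nabla^2u_{g-1}\equiv(5g-6)(5g-4)\,a_{g-1}B^{3g-2}\theta^{5g-2}.
\]
For $g=1$ the last congruence is the identity $\nabla^21=B\theta^3$, as $a_0=-1$. Substituting in \eqref{eq:painleve} and using \eqref{eq:a} proves the claim for $u_g$.

Finally, $\ell_g=[\eps^{2g}]\log\sum_h\eps^{2h}u_h$. So $\ell_g-u_g$ is a linear combination of products $u_{h_1}\cdots u_{h_r}$ with $r\ge2$, $h_i\ge1$, and $\sum_ih_i=g$. Each of these lies in $\mc P_{5g-r}\subseteq\mc P_{5g-2}$.
\end{proof}

\section{Coefficient Extraction and the Birthday Problem}\label{sec:birthday}

\subsection{An exact formula}
Assume $M\ge1$. We have $y^{\mb m}\theta=s^{\mb m}\sigma^{E(\mb m)-1}\sigma'$, so \eqref{eq:lagrange} and the multinomial theorem give, for $\mb m\le\mb n$,
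\begin{equation}\label{eq:monomial}
\co{y^{\mb m}\theta}=\frac{\mb n!}{(\mb n-\mb m)!}\;\partial_x^{|\mb n|-|\mb m|}x^{E-1}\Big|_{x=1}
=\frac{\mb n!}{(\mb n-\mb m)!}\cdot\frac{(E-1)!}{(M+|\mb m|-1)!}.
\end{equation}
If $\mb m\not\le\mb n$, the coefficient is zero.

To handle higher powers of $\theta$, fix $\mb m\le\mb n$. Starting from the $|\mb n|$ vertices, discard $m_{2k}$ of degree $2k$ for each $k$. Give each remaining vertex $v$ the weight $w_v=\frac12\deg v-1$, and suppose that $W:=\sum_vw_v$ is positive. With $\kappa:=E(\mb m)$ we have $W+\kappa=M+|\mb m|$. Let $X_1,X_2,\dots$ be independent random vertices with $\mathbb P(X_i=v)=w_v/W$, and set
\begin{equation}\label{eq:beta}
\beta_j:=\mathbb P(X_1,\dots,X_j\text{ are distinct}),\qquad \rho_j:=\prod_{i=0}^{j-1}\frac{W}{W+\kappa+i}.
\end{equation}

\begin{lemma}\label{lem:exact}
For $d\ge1$,
\[
\co{y^{\mb m}\theta^{d+1}}=\co{y^{\mb m}\theta}\sum_{j\ge0}\binom{j+d-1}{d-1}\beta_j\rho_j .
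\]
\end{lemma}

\begin{proof}
At $x=1$ we have $\theta^d=\sum_j\binom{j+d-1}{d-1}L^j$, so it suffices to show that $\co{y^{\mb m}L^j\theta}=\co{y^{\mb m}\theta}\,\beta_j\rho_j$. By \eqref{eq:monomial}, the ratio $\co{y^{\mb m}y_{k_1}\cdots y_{k_j}\theta}/\co{y^{\mb m}\theta}$ equals $\rho_jW^{-j}$ times the number of $j$-tuples of distinct remaining vertices with degrees $2k_1,\dots,2k_j$. Multiply by $\prod_i(k_i-1)$ and sum over $k_1,\dots,k_j$. The result is $\rho_j$ times the sum of $\prod_i(w_{v_i}/W)$ over all tuples of distinct vertices, which is $\rho_j\beta_j$.
\end{proof}

\subsection{The birthday estimate}

\begin{lemma}\label{lem:birthday}
Fix integers $p\ge2$, $d\ge1$, and $\kappa\ge0$. Given weights $w_v\in\{0,\dots,p-1\}$ with sum $W$, define $\beta_j,\rho_j$ by \eqref{eq:beta}, and put $T:=\sum_vw_v(w_v+1)$. As $W\to\infty$, uniformly in the weights,
\[
\sum_{j\ge0}\binom{j+d-1}{d-1}\beta_j\rho_j=\frac{\sqrt\pi}{\Gamma(\frac{d+1}2)}\left(\frac{W^2}{2T}\right)^{d/2}\big[1+\Oo(W^{-1/2})\big].
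\]
\end{lemma}

\begin{proof}
All estimates below are uniform in $j$. Put $q:=\sum_v(w_v/W)^2$, so that $1\le qW\le p-1$, and let $\delta_j:=j/W+j^3/W^2$. For $j\ge1$, symmetry gives
\[
\beta_j-\beta_{j+1}=j\,\mathbb P(X_1,\dots,X_j\text{ are distinct and }X_{j+1}=X_j).
\]
Given distinct $X_1,\dots,X_{j-1}$, the probability that $X_j$ and $X_{j+1}$ take the same new value is $q-\sum_{i<j}(w_{X_i}/W)^2$. Hence $0\le\beta_j-\beta_{j+1}\le jq$ and $\beta_j-\beta_{j+1}=jq\beta_{j-1}+\Oo(j^2/W^2)$. The first relation, together with $\beta_0=\beta_1=1$, lets us replace $\beta_{j-1}$ by $\beta_j$ in the second. Thus
\[
\beta_{j+1}=(1-jq)\beta_j+\Oo(j^2/W^2)=\ee^{-jq}\beta_j+\Oo(j^2/W^2).
\]
Iterating,
\[
\beta_j=\ee^{-qj(j-1)/2}+\Oo(j^3/W^2)=\ee^{-qj^2/2}+\Oo(\delta_j).
\]

Next, $|\log(1+z)-z|\le z^2/2$ for $z\ge0$, so $-\log\rho_j=j^2/(2W)+\Oo(\delta_j)$. Since $\ee^{-z}$ is $1$-Lipschitz on $[0,\infty)$,
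\[
\rho_j=\ee^{-j^2/(2W)}+\Oo(\delta_j).
\]
Write $t=j/\sqrt W$. Every factor of $\rho_j$ is at most $1$, and those with $i\ge\sqrt W$ are at most $(1+W^{-1/2})^{-1}\le2^{-1/\sqrt W}$. So $\rho_j=\Oo(2^{-t})$. Also $\ee^{-qj^2/2}\le\ee^{-t^2/2}=\Oo(2^{-t})$. With $\lambda:=qW+1=T/W\in[2,p]$, we obtain
\begin{align*}
\beta_j\rho_j-\ee^{-\lambda t^2/2}
&=\big(\beta_j-\ee^{-qj^2/2}\big)\rho_j+\ee^{-qj^2/2}\big(\rho_j-\ee^{-j^2/(2W)}\big)\\
&=\Oo\big(W^{-1/2}(t+t^3)2^{-t}\big).
\end{align*}
The $j$th term of our sum is therefore
\[
\frac{W^{(d-1)/2}}{(d-1)!}\Big[t^{d-1}\ee^{-\lambda t^2/2}+\Oo\big(W^{-1/2}(1+t)^{d+2}\,2^{-t}\big)\Big].
\]
A Riemann sum differs from its integral by at most the mesh, here $W^{-1/2}$, times the total variation of the integrand. Summing over $j$ thus gives
\[
\frac{W^{d/2}}{(d-1)!}\left[\int_0^\infty t^{d-1}\ee^{-\lambda t^2/2}\,\dd t+\Oo(W^{-1/2})\right]
=\frac{\Gamma(\frac d2)}{2\,\Gamma(d)}\left(\frac{2W}{\lambda}\right)^{d/2}\big[1+\Oo(W^{-1/2})\big].
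\]
The duplication formula $\Gamma(\frac d2)\Gamma(\frac{d+1}2)=2^{1-d}\sqrt\pi\,\Gamma(d)$ finishes the proof.
\end{proof}

\begin{proposition}\label{prop:transfer}
Fix an integer $d\ge0$ and a polynomial $Q(y_2,\dots,y_p)$, and let $Q_*$ be its value at $y_k=n_{2k}/M$. As $M\to\infty$, uniformly in $\mb n$,
\[
\co{Q\,\theta^{d+1}}=\frac{(E-1)!}{(M-1)!}\cdot\frac{\sqrt\pi}{\Gamma(\frac{d+1}2)}\left(\frac{M^2}{2S}\right)^{d/2}\big[Q_*+\Oo(M^{-1/2})\big].
\]
\end{proposition}

\begin{proof}
By linearity we may take $Q=y^{\mb m}$ with $m_2=0$. Note that $n_{2k}\le M$ for $k\ge2$. If $\mb m\not\le\mb n$, the left side vanishes and $Q_*=\Oo(1/M)$, so the claim holds. Otherwise \eqref{eq:monomial} gives
\[
\co{y^{\mb m}\theta}=\frac{(E-1)!}{(M-1)!}\big[Q_*+\Oo(1/M)\big],
\]
which is the case $d=0$. For $d\ge1$, apply Lemmas \ref{lem:exact} and \ref{lem:birthday}. Only $|\mb m|$ vertices were discarded, so $W=M+\Oo(1)$ and $T=S+\Oo(1)$.
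\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:uniform}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
We use induction on $g$. By \eqref{eq:F}, the coefficient of $s^{\mb n}$ in $\ell_0=\log(\sigma/x)$ is a constant multiple of $x^M$. Since $\ell_0'=\theta-1/x$, formula \eqref{eq:monomial} gives $M\co{\ell_0}=(E-1)!/(M-1)!$. Then \eqref{eq:triangular} yields Tutte's formula
\begin{equation}\label{eq:tutte}
\mc N_0(\mb n)=c^{\mb n}\frac{(E-1)!}{(M+2)!}.
\end{equation}
This is the case $g=0$, because $\Gamma(-\frac12)=-2\sqrt\pi$.

Let $g\ge1$, and apply Proposition \ref{prop:transfer} to the expression for $\ell_g$ in Proposition \ref{prop:structure}. The leading term has $d=5g-2$ and $Q_*=a_g(S/M)^{3g-1}$, which lies between two positive constants. As $M^2/(2S)$ is of order $M$, the remainder in $\mc P_{5g-2}$ contributes a relative error $\Oo(M^{-1/2})$. Hence
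\begin{align*}
c^{\mb n}\co{\ell_g}
&=c^{\mb n}\frac{(E-1)!}{(M-1)!}\cdot\frac{\sqrt\pi\,a_g}{\Gamma(\frac{5g-1}2)}\left(\frac SM\right)^{3g-1}\left(\frac{M^2}{2S}\right)^{\frac{5g-2}2}\big[1+\Oo(M^{-1/2})\big]\\
&=M^2\,\mc N_0(\mb n)\cdot\frac{2\sqrt\pi\,a_g}{\Gamma(\frac{5g-1}2)}\left(\frac{M^4S}{32}\right)^{g/2}\big[1+\Oo(M^{-1/2})\big].
\end{align*}
This is of order $M^{2+5g/2}\mc N_0(\mb n)$. By the induction hypothesis, a term with $h<g$ on the right of \eqref{eq:triangular} is
\[
\Oo\big(M^{2g+2-2h}\,M^{5h/2}\,\mc N_0(\mb n)\big)=\Oo\big(M^{2+5g/2}\,\mc N_0(\mb n)\cdot M^{-(g-h)/2}\big),
\]
and is absorbed in the error. The term with $h=g$ is $M^2\mc N_g(\mb n)[1+\Oo(1/M)]$. Dividing by $M^2$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n_{2k}=\alpha_{2k}V-\eta_k$. We have $\fz>\fe>1$, and
\[
E=\fe V-\sum_kk\eta_k,\qquad M=(\fe-1)V-\sum_k(k-1)\eta_k,\qquad S=(\fz-\fe)V+\Oo(1).
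\]
Stirling's formula states that $\Gamma(z+b+1)=\sqrt{2\pi z}\,(z/\ee)^zz^b\,[1+\Oo(1/z)]$ as $z\to+\infty$, uniformly for bounded $b$. Using it with $z=\fe V$, $z=(\fe-1)V$, and $z=V$ turns \eqref{eq:tutte} into
\[
\mc N_0(\mb n)=\Lambda_V\,\frac{V^{-7/2}\,V!\,\ee^{V\Omega}}{\sqrt{2\pi\fe(\fe-1)^5}}\,\big[1+\Oo(1/V)\big].
\]
Here $1/\sqrt{2\pi\fe(\fe-1)^5}=-\mc K_0/(2\sqrt\pi)$. Moreover,
\[
\left(\frac{M^4S}{32}\right)^{1/2}=\gamma V^{5/2}\big[1+\Oo(1/V)\big],\qquad
\gamma:=(\fe-1)^2\left(\frac{\fz-\fe}{32}\right)^{1/2}=-\frac{6\mc K_1}{\mc K_0}.
\]
Theorem \ref{thm:uniform} now gives \eqref{eq:main} with $-\mc K_0\gamma^ga_g$ in place of $\mc K_g$. These two constants agree for $g=0$ and $g=1$, since $a_0=-1$ and $a_1=\frac16$. Multiplying \eqref{eq:a} by $-\mc K_0\gamma^g$ shows that $-\mc K_0\gamma^ga_g$ satisfies \eqref{eq:K}, so they agree for every $g$.
\end{proof}

\begin{thebibliography}{99}

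\bibitem{BGH} A.~Barhoumi, R.~Gharakhloo, and N.~Hayford. Universal asymptotics and exact enumeration of Eulerian maps. arXiv:2607.14342, 2026.

\bibitem{BC} E.~A. Bender and E.~R. Canfield. The asymptotic number of rooted maps on a surface. \emph{J. Combin. Theory Ser. A}, 43:244--257, 1986.

\bibitem{BIZ} D.~Bessis, C.~Itzykson, and J.-B. Zuber. Quantum field theory techniques in graphical enumeration. \emph{Adv. in Appl. Math.}, 1:109--157, 1980.

\bibitem{CP} M.~Camarri and J.~Pitman. Limit distributions and random trees derived from the birthday problem with unequal probabilities. \emph{Electron. J. Probab.}, 5, no.~2, 1--18, 2000.

\bibitem{Cha} G.~Chapuy. Asymptotic enumeration of constellations and related families of maps on orientable surfaces. \emph{Combin. Probab. Comput.}, 18, 2009. arXiv:0805.0352.

\bibitem{CF} G.~Chapuy and W.~Fang. Generating functions of bipartite maps on orientable surfaces. \emph{Electron. J. Combin.}, 23, 2016. arXiv:1502.06239.

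\bibitem{Erc} N.~M. Ercolani. Caustics, counting maps and semi-classical asymptotics. \emph{Nonlinearity}, 24, 2011. arXiv:0912.1904.

\bibitem{EW} N.~M. Ercolani and P.~Waters. Relating random matrix map enumeration to a universal symbol calculus for recurrence operators in terms of Bessel--Appell polynomials. \emph{Random Matrices Theory Appl.}, 11, 2022. arXiv:1907.08026.

\bibitem{Gao} Z.~Gao. The number of degree restricted maps on general surfaces. \emph{Discrete Math.}, 123:47--63, 1993.

\bibitem{GXYZ} E.~Garcia-Failde, J.~Xu, D.~Yang, and D.~Zagier. On enumeration of $b$-angulations of surfaces from an integrability perspective. arXiv:2604.26354, 2026.

\bibitem{Ges} I.~M. Gessel. Lagrange inversion. \emph{J. Combin. Theory Ser. A}, 144:212--249, 2016.

\bibitem{KP} D.~E. Knuth and B.~Pittel. A recurrence related to trees. \emph{Proc. Amer. Math. Soc.}, 105:335--349, 1989.

\bibitem{LZ} S.~K. Lando and A.~K. Zvonkin. \emph{Graphs on Surfaces and Their Applications}. Springer, 2004.

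\bibitem{Tutte} W.~T. Tutte. A census of slicings. \emph{Canad. J. Math.}, 14:708--722, 1962.

\bibitem{WW} E.~T. Whittaker and G.~N. Watson. \emph{A Course of Modern Analysis}. Cambridge University Press, fourth edition, 1927.

\end{thebibliography}

\end{document}
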